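\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\overline{\Phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The value of random zero-sum games, by counting equations}
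\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosson and Massouli\'e proved that, for $n\le m\le 2n$, the value of the zero-sum game on an $n\times m$ standard Gaussian matrix lies between two constant multiples of $\frac{\sqrt m-\sqrt n}{n}$, up to fluctuations of order $\frac1n$. We give a short elementary proof of their theorem, with the same form of tail bound and with better multiples. Each inequality constraining a strategy is either deleted or turned into an equation, according to a coin toss. A good strategy is then found by counting equations and unknowns, which amounts to comparing two binomial variables. The proof needs neither Gordon's inequality nor Gaussian concentration, and it solves no optimization problem. The same argument recovers their bound for random orthogonal matrices.
\end{abstract}

\section{Introduction}
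Von Neumann's minimax theorem \cite{vN} attaches to every matrix $M\in\Rbb^{n\times m}$ the number
\[
v(M)=\min_{\bx\in\Delta_n}\max_{\by\in\Delta_m}\bx^TM\by=\max_{\by\in\Delta_m}\min_{\bx\in\Delta_n}\bx^TM\by ,
\]
where $\Delta_n$ is the set of probability vectors in $\Rbb^n$. This number is the value of the game in which one player picks a row $i$, the other picks a column $j$, and the first pays $M_{ij}$ to the second.

Suppose that $M$ has i.i.d.\ standard Gaussian entries and that $n\le m\le 2n$. The main theorem of Cosson and Massouli\'e \cite[Theorem 3.1]{CM} states that, for every $t>0$,
\begin{equation}\label{eq:CM}
\frac14\,\frac{\sqrt m-\sqrt n}{n}-\frac tn\;\le\; v(M)\;\le\;40\sqrt2\,\frac{\sqrt m-\sqrt n}{n}+\frac tn
\end{equation}
outside an event of probability at most $c_1e^{-c_2t^2}+c_3e^{-c_4n}$, where the $c_i$ are positive universal constants.

\paragraph{Main results.} We prove \eqref{eq:CM} with $\frac12$ and $6$ in place of $\frac14$ and $40\sqrt2$ (Theorem~\ref{th:main}). The heart of the proof is the following inequality, valid for all $n,m\ge1$ and $a\ge0$:
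\begin{equation}\label{eq:heart}
\Pbb\Big(v(M)>\frac{2a}{\sqrt n}\Big)\le\Pbb(K\le L)+2e^{-c_0n},
\qquad K\sim\Bcal(n,\tfrac12),\quad L\sim\Bcal(m,\tail(a)).
\end{equation}
Here $K$ and $L$ are independent binomial variables, $\tail$ is the Gaussian tail function, and $c_0>0$ is universal. The variable $K$ counts unknowns and $L$ counts equations.

The proof in \cite{CM} invokes Gordon's min-max inequality \cite{Gordon}, analyzes the resulting auxiliary problem by Lagrange duality, and controls the solution and its implicitly defined multipliers by Gaussian concentration. All three steps disappear here. In their place is one lemma (Lemma~\ref{lem:replace}), proved by a computation on a single interval of the real line. Besides the minimax theorem, we take for granted only the Chernoff--Hoeffding bounds and the log-concavity of $\tail$. Together with a standard singular value estimate, the same lemma gives the bound of \cite[Theorem 4.1]{CM} for orthogonal matrices, without the conic kinematic formula.

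\paragraph{Previous works.} Cover \cite{Cover} computed $\Pbb(v(M)>0)$ exactly as a binomial probability. Like Wendel \cite{Wendel}, he combined sign symmetry with Schl\"afli's count of the regions cut out by hyperplanes; see \cite{Morrison} for an exposition. Inequality \eqref{eq:heart} can be read as a one-sided extension of Cover's formula to positive thresholds. The order $1/n$ for square games was conjectured by Faris and Maier \cite{FM}. Jonasson \cite{Jonasson} proved the bound $\Ocal(1/\sqrt n)$, and the conjecture was settled in \cite{CM}. Zhou \cite{Zhou} has since obtained a central limit theorem and tail bounds for square games with symmetric entries of finite variance. That argument decomposes the equilibrium according to its support and determines the profile of the optimal strategies, a step which again uses Gordon's inequality.

Several of our ingredients have precedents. The case $a=0$ of Lemma~\ref{lem:replace} is an inequality form of the Schl\"afli--Wendel recursion. For coordinate hyperplanes, it is akin to the reverse Sauer inequality \cite{BR} and to Lawrence's study of the orthants met by a convex set \cite{Lawrence}. Averaging over signs is used for games in \cite{Cover,Jonasson}, and Zhou \cite{Zhou} uses it to relate the positive part of the value to a random convex-hull distance. Rotation invariance of candidate strategies, and translation along the all-ones matrix, both appear in \cite{CM}. The system of inequalities in Proposition~\ref{prop:columns} is known as the negative spherical perceptron \cite{Stojnic,MZZ}, and is related to random coverings of the sphere \cite{BCL}. The step for which we know no earlier source is the case $a>0$ of Lemma~\ref{lem:replace}, which trades slack in an inequality for bias in a coin.

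\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects notation and textbook facts. Section~\ref{sec:gauss} proves the main theorem. Section~\ref{sec:orth} treats orthogonal matrices, and Section~\ref{sec:open} concludes.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}
\textit{Vectors.} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell_1$ norm, $\Sbb^{n-1}$ for the unit sphere of $\Rbb^n$, and $O_n$ for the orthogonal group. The vector $\one$ and the matrix $\Jbb$ have all entries equal to $1$. Inequalities between vectors are coordinatewise. For $R\subset[n]$, the subspace $\Rbb^R\subset\Rbb^n$ consists of the vectors vanishing outside $R$.

\textit{Gaussian tail.} Let $\tail(a)=\Pbb(Z\ge a)$ for $Z\sim\Ncal(0,1)$. The function $\log(2\tail)$ is concave, vanishes at $0$, and has slope $-\sqrt{2/\pi}<-2/3$ there. It is therefore subadditive on $\Rbb_+$ and lies below its tangent at $0$. Thus, for $a,b\ge0$,
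\begin{equation}\label{eq:tail}
\tail(a+b)\le2\,\tail(a)\,\tail(b)\qquad\text{and}\qquad\tail(a)\le\tfrac12e^{-2a/3}.
\end{equation}

\textit{Binomial variables.} If $K\sim\Bcal(n,p)$ and $L\sim\Bcal(m,q)$ are independent and $np\ge mq$, then Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\Pbb(K\le L)\le\exp\Big(-\frac{2(np-mq)^2}{n+m}\Big).
\end{equation}

\textit{A random half of the coordinates.} From now on, $R$ is a uniformly random subset of $[n]$, independent of the game. For an independent $\bg\sim\Ncal(0,I_n)$, let $\bg_R$ be the projection of $\bg$ on $\Rbb^R$. Both $\|\bg_R\|_1$ and $\|\bg_R\|^2$ are sums of $n$ i.i.d.\ terms whose moment generating function is finite near $0$. The terms have means $1/\sqrt{2\pi}>3/8$ and $1/2<9/16$ respectively. By Chernoff's bound, each of the inequalities $\|\bg_R\|_1\ge\frac38n$ and $\|\bg_R\|\le\frac34\sqrt n$ fails with probability at most $e^{-c_0n}$, for a universal $c_0>0$. Hence
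\begin{equation}\label{eq:spread}
\Pbb\big(\|\bg_R\|_1<\tfrac12\sqrt n\,\|\bg_R\|\big)\le2e^{-c_0n}.
\end{equation}

\subsection{Preliminaries on random games}
We use three properties of the value: $v(-M^T)=-v(M)$; $v(M-s\Jbb)=v(M)-s$; and deleting columns cannot increase $v$. By the first, the value of a square Gaussian game has a symmetric law.

For $A\in\Rbb^{n\times m}$ and $a\ge0$, define the compact sets
\[
W(A,a)=\{\bx\in\Sbb^{n-1}:A^T\bx\le a\one\},\qquad W_R(A,a)=W(A,a)\cap\Rbb^R .
\]
They satisfy $W(UA,a)=U\,W(A,a)$ for $U\in O_n$. If $W(A,a)$ contains a vector $\bx\ge0$, then the row player can use the strategy $\bx/\|\bx\|_1$, so that
\begin{equation}\label{eq:certificate}
v(A)\le a/\|\bx\|_1 .
\end{equation}

\section{Random games on Gaussian matrices}\label{sec:gauss}
\subsection{Main result and implications}
\begin{theorem}\label{th:main}
There are universal constants $c_1,c_2,c_3,c_4>0$ with the following property. Let $n\le m\le2n$, and let $M\in\Rbb^{n\times m}$ have i.i.d.\ $\Ncal(0,1)$ entries. For every $t>0$, with probability at least $1-c_1e^{-c_2t^2}-c_3e^{-c_4n}$,
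\[
\frac12\,\frac{\sqrt m-\sqrt n}{n}-\frac tn\;\le\;v(M)\;\le\;6\,\frac{\sqrt m-\sqrt n}{n}+\frac tn .
\]
\end{theorem}

Theorem~\ref{th:main} contains \eqref{eq:CM}. As in \cite{CM}, it follows that the standard deviation of $v(M)$ is $\Theta(1/n)$ when $m=n$:
\begin{enumerate}[label=\roman*.]
\item By symmetry, $\mathrm{Var}(v(M))=4\int_0^\infty s\,\Pbb(v(M)>s)\,ds$. Use the theorem for $s\le1$. For $s>1$, use the bound $\Pbb(v(M)>s)\le ne^{-ns^2/2}$ given by the uniform strategy. The integral is $\Ocal(1/n^2)$.
\item The average $\mu$ of the entries is independent of $M-\mu\Jbb$, and $v(M)=\mu+v(M-\mu\Jbb)$. Hence $\mathrm{Var}(v(M))\ge\mathrm{Var}(\mu)=1/n^2$.
\end{enumerate}

\subsection{An approach via random equations}
By \eqref{eq:certificate}, an upper bound on the value requires a unit vector of large $\ell_1$ norm that satisfies $n+m$ linear inequalities. Homogeneous equations would be easier to handle, since they have a nonzero solution whenever they are fewer than the unknowns. The following lemma, proved in Section~\ref{sec:lemma}, makes this exchange.

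\begin{lemma}[Replacing inequalities by equations]\label{lem:replace}
Let $S\subset\Sbb^{n-1}$ be compact, let $a\ge0$, and let $\bxi_1,\dots,\bxi_d$ be independent random vectors in $\Rbb^n$. Assume that either
\begin{enumerate}[label=(\roman*)]
\item $a=0$ and each $\bxi_j$ has the same law as $-\bxi_j$; or
\item each $\bxi_j$ has law $\Ncal(0,I_n)$.
\end{enumerate}
Let $I\subset[d]$ contain each index with probability $\tail(a)$, independently of the other indices and of the vectors. Then
\[
\Pbb\big(\exists\bx\in S:\ \bxi_j^T\bx\le a\ \text{ for all }j\in[d]\big)\;\ge\;
\Pbb\big(\exists\bx\in S:\ \bxi_j^T\bx=0\ \text{ for all }j\in I\big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}
We apply the lemma once to the rows and once to the columns. The two resulting propositions together give \eqref{eq:heart}.

\begin{proposition}[Rows]\label{prop:rows}
Let $A\in\Rbb^{n\times m}$ be a random matrix such that $UA$ has the law of $A$ for every $U\in O_n$. For every $a\ge0$,
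\[
\Pbb\big(v(A)>2a/\sqrt n\big)\le\Pbb\big(W_R(A,a)=\emptyset\big)+2e^{-c_0n}.
\]
When $a=0$, the last term can be omitted.
\end{proposition}

\begin{proof}
Write $W=W(A,a)$ and $W_R=W_R(A,a)$. Let $T=\{\bx\in\Sbb^{n-1}:\|\bx\|_1\ge\frac12\sqrt n\}$ if $a>0$, and $T=\Sbb^{n-1}$ if $a=0$. The law of $T\cap W$ is invariant under sign changes of the coordinates. So, for independent uniform signs $\varepsilon_1,\dots,\varepsilon_n$, inequality \eqref{eq:certificate} gives
\begin{align*}
\Pbb\big(v(A)\le2a/\sqrt n\big)&\ge\Pbb(\exists\bx\in T\cap W:\ \bx\ge0)\\
&=\Pbb(\exists\bx\in T\cap W:\ \varepsilon_ix_i\le0\text{ for all }i)\;\ge\;\Pbb(T\cap W_R\ne\emptyset).
\end{align*}
The last step is Lemma~\ref{lem:replace}(i), applied given $A$ to the signed basis vectors $\bxi_i=\varepsilon_i\boldsymbol e_i$, with $R=[n]\setminus I$. This settles the case $a=0$.

Let $a>0$. Given $R$, let $U$ be a uniformly random orthogonal map of $\Rbb^R$, independent of $A$. Then $UW_R$ has the law of $W_R$. Given $A$ and $R$, if $W_R$ contains a point $\bx$, then $U\bx$ has the law of $\bg_R/\|\bg_R\|$. By \eqref{eq:spread},
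\[
\Pbb(T\cap W_R=\emptyset)=\Pbb(T\cap UW_R=\emptyset)\le\Pbb(W_R=\emptyset)+2e^{-c_0n}.\qedhere
\]
\end{proof}

\begin{proposition}[Columns]\label{prop:columns}
Let $n,m\ge1$ and $a\ge0$, and let $M\in\Rbb^{n\times m}$ have i.i.d.\ $\Ncal(0,1)$ entries. For independent $K\sim\Bcal(n,\frac12)$ and $L\sim\Bcal(m,\tail(a))$,
\[
\Pbb\big(W_R(M,a)=\emptyset\big)\le\Pbb(K\le L).
\]
\end{proposition}

\begin{proof}
Given $R$, apply Lemma~\ref{lem:replace}(ii) to $S=\Sbb^{n-1}\cap\Rbb^R$ and to the columns of $M$. A system of $L=|I|$ homogeneous linear equations in $K=|R|$ unknowns has a solution of norm one whenever $L<K$.
\end{proof}

Now let $n\le m\le2n$ and $t>0$, and write $\delta=\sqrt m-\sqrt n$.

\paragraph{Upper tail.} Take $a=(3\delta+t/2)/\sqrt n$ and put $\tau=t/(3\sqrt n)$. We have $m=n(1+\delta/\sqrt n)^2\le ne^{2\delta/\sqrt n}$, so \eqref{eq:tail} gives
\[
\frac n2-m\tail(a)\;\ge\;\frac n2(1-e^{-\tau})\;\ge\;\frac n4\min(\tau,1).
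\]
Since $n+m\le3n$, Proposition~\ref{prop:columns} and \eqref{eq:hoeffding} yield
\begin{equation}\label{eq:count}
\Pbb\big(W_R(M,a)=\emptyset\big)\le\exp\Big(-\frac n{24}\min(\tau^2,1)\Big)\le e^{-t^2/216}+e^{-n/24}.
\end{equation}
With $c_4=\min(c_0,\frac1{24})$, Proposition~\ref{prop:rows} then gives
\begin{equation}\label{eq:upper}
\Pbb\Big(v(M)>\frac{6\delta+t}{n}\Big)\le e^{-t^2/216}+3e^{-c_4n}.
\end{equation}

\paragraph{Lower tail.} Apply the two propositions to $-M^T$ with $a=0$. By \eqref{eq:hoeffding},
\[
\Pbb(v(M)<0)\le\exp\Big(-\frac{(m-n)^2}{2(m+n)}\Big)\le e^{-3\delta^2/4},
\]
where we used $(m-n)^2=\delta^2(m+n+2\sqrt{mn})$ and $2\sqrt{mn}\ge2n\ge\frac12(m+n)$.

Let $s=\delta/(2n)$. The law of $M-s\Jbb$ has density $D=\exp(-s\sum_{i,j}M_{ij}-nms^2/2)$ with respect to the law of $M$, and $\Ebb(D^2)=e^{nms^2}\le e^{\delta^2/2}$. By Cauchy--Schwarz,
\[
\Pbb(v(M)<s)=\Pbb(v(M-s\Jbb)<0)\le\sqrt{\Ebb(D^2)\,\Pbb(v(M)<0)}\le e^{-\delta^2/8}.
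\]
If $t\le\delta$, the event $v(M)<s-t/n$ therefore has probability at most $e^{-t^2/8}$. If $t>\delta$, this event implies $v(M')<-t/(2n)$, where $M'$ consists of the first $n$ columns of $M$. We then apply \eqref{eq:upper} to the square matrix $-M'^T$, with $t/2$ in place of $t$. In both cases,
\begin{equation}\label{eq:lower}
\Pbb\Big(v(M)<\frac{\delta}{2n}-\frac tn\Big)\le e^{-t^2/864}+3e^{-c_4n}.
\end{equation}
Adding \eqref{eq:upper} and \eqref{eq:lower} proves the theorem, with $c_1=2$, $c_2=1/864$ and $c_3=6$.\qed

\subsection{Proof of Lemma \ref{lem:replace}}\label{sec:lemma}
\paragraph{One constraint.} Let $d=1$ and $\bxi=\bxi_1$. Both sides vanish if $S$ is empty, so assume that it is not. Let $E_a$ be the event that $\bxi^T\bx>a$ for all $\bx\in S$. Passing to complements, we must show that
\[
\Pbb(E_a)\le\tail(a)\;\Pbb(\bxi^T\bx\ne0\text{ for all }\bx\in S).
\]
The last probability is at least $2\,\Pbb(E_0)$, because $\bx\mapsto\bxi^T\bx$ is as likely to be negative on all of $S$ as to be positive on all of $S$. It is thus enough to prove
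\begin{equation}\label{eq:one}
\Pbb(E_a)\le2\,\tail(a)\,\Pbb(E_0).
\end{equation}
In case (i), this is an equality. In case (ii), fix $\bu\in S$ and write $\bxi=\bh+Z\bu$, where $Z=\bxi^T\bu\sim\Ncal(0,1)$ is independent of $\bh$. Condition on $\bh$. The values of $Z$ for which $E_0$ holds form an interval $J$, since $E_0$ is defined by linear inequalities. If $J$ is empty, neither event occurs. Otherwise, its endpoints satisfy $0\le b\le c\le\infty$, because $E_0$ forces $Z=\bxi^T\bu>0$.

Lowering $Z$ by $a$ lowers $\bxi^T\bx$ by $a\,\bu^T\bx\le a$, for every $\bx\in S$. On $E_a$, both $Z$ and $Z-a$ therefore belong to $J$, so that $a+b\le Z\le c$. By \eqref{eq:tail} and $2\tail(a)\le1$,
\[
\Pbb(E_a\mid\bh)\le\max\big\{0,\ \tail(a+b)-\tail(c)\big\}\le2\,\tail(a)\big(\tail(b)-\tail(c)\big)=2\,\tail(a)\,\Pbb(E_0\mid\bh).
\]
Averaging over $\bh$ gives \eqref{eq:one}.

\paragraph{Several constraints.} We replace the constraints one at a time. For $0\le k\le d$, let $F_k$ be the event that some $\bx\in S$ satisfies
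\[
\bxi_j^T\bx=0\ \text{ for all }j\in I\text{ with }j\le k,\qquad\bxi_j^T\bx\le a\ \text{ for all }j>k .
\]
For fixed $I$, this is a closed condition on the vectors by compactness of $S$, so $F_k$ is measurable. Fix $k\ge1$, and condition on $(\bxi_j)_{j\ne k}$ and on $I\setminus\{k\}$. The events $F_{k-1}$ and $F_k$ impose the same constraints for $j\ne k$, and these cut out a fixed compact subset of $S$. The case $d=1$, applied to this subset, gives $\Pbb(F_{k-1})\ge\Pbb(F_k)$. Hence $\Pbb(F_0)\ge\Pbb(F_d)$, which is the lemma.\qed

\section{Random games on orthogonal matrices}\label{sec:orth}
\subsection{A reduction to the Gaussian case}
The two propositions also give the second theorem of Cosson and Massouli\'e.

\begin{theorem}[{\cite[Theorem 4.1]{CM}}]\label{th:orth}
There are universal constants $c_1',c_2',c_3',c_4'>0$ such that, for $Q$ Haar distributed on $O_n$ and every $t>0$,
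\[
\Pbb\Big(v(Q)>\frac{t}{n\sqrt n}\Big)\le c_1'e^{-c_2't^2}+c_3'e^{-c_4'n}.
\]
\end{theorem}

Proposition~\ref{prop:rows} keeps only about half of the rows, and a Gaussian matrix of that shape is well conditioned. We need the following standard estimate, a special case of \cite[Theorem 1.1]{RV}. There are universal $\kappa,c>0$ such that, if $1\le k\le2n/3$ and $G\in\Rbb^{k\times n}$ has i.i.d.\ $\Ncal(0,1)$ entries, then
\begin{equation}\label{eq:smin}
\Pbb\Big(\min_{\|\bx\|=1}\|G^T\bx\|\le\kappa\sqrt n\Big)\le2e^{-cn}.
\end{equation}

\subsection{Proof of Theorem \ref{th:orth}}
Let $M$ be an $n\times n$ standard Gaussian matrix, and let $a=\kappa t/(2\sqrt n)$. Condition on $R$, and suppose that $1\le|R|\le2n/3$. Let $G$ consist of the rows of $M$ indexed by $R$, and put $P=(GG^T)^{1/2}$. The matrix $P^{-1}G$ has orthonormal rows, and its law is invariant under right multiplication by $O_n$. It therefore has the law of the rows of $Q$ indexed by $R$.

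Suppose that a unit vector $\bx$ satisfies $G^T\bx\le a\one$. Outside the event in \eqref{eq:smin}, the unit vector $\bx'=P\bx/\|P\bx\|$ satisfies
\[
(P^{-1}G)^T\bx'=\frac{G^T\bx}{\|G^T\bx\|}\le\frac{a}{\kappa\sqrt n}\one=\frac t{2n}\one .
\]
We average over $R$, noting that both sets below are empty when $R=\emptyset$:
\[
\Pbb\big(W_R(Q,\tfrac t{2n})=\emptyset\big)\le\Pbb\big(W_R(M,a)=\emptyset\big)+2e^{-cn}+\Pbb(|R|>2n/3).
\]
The first term on the right is at most $e^{-\kappa^2t^2/216}+e^{-n/24}$, by \eqref{eq:count} with $\delta=0$ and $\kappa t$ in place of $t$. The last is at most $e^{-n/18}$, by Hoeffding's inequality. Proposition~\ref{prop:rows}, applied to $Q$ with $t/(2n)$ in place of $a$, completes the proof.\qed

\section{Open directions and conclusion}\label{sec:open}
\subsection{Open directions}
\paragraph{Other distributions.} Case (i) of Lemma~\ref{lem:replace} needs only symmetry. The proof of \eqref{eq:heart} uses more than this in two places, namely \eqref{eq:one} and the random rotation in Proposition~\ref{prop:rows}. In view of the universality in \cite{Zhou}, it would be interesting to find equally short substitutes for matrices of random signs.

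\paragraph{Sharp constants.} Lemma~\ref{lem:replace} is an inequality, and we have not optimized the constants $\frac12$ and $6$. The argument does not identify the limiting law of the value. We do not know whether a refined count of equations could do so.

\subsection{Conclusion}
Cover showed that the sign of the value of a random game is governed by fair coins. For Gaussian games, biasing the coins attached to the columns also controls the size of the value, and no information on the optimal strategies is needed.

\end{document}
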